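# Robust Chaos in the Radiative Kicked Oscillator: A Lorenz Attractor at Every Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radiating relativistic charge in a uniform magnetic field, kicked periodically by an electric field, is studied. Ashkenazy and Horwitz found numerically that in very strong fields this system has a chaotic attractor, and suggested that the chaos is robust. We prove that robust chaos occurs in the strict sense: every orbit in an open region has a positive Lyapunov exponent, and this persists under all small perturbations. No strong field is needed. For sinusoidal kicks such an attractor exists, on an open set of amplitudes and wave numbers, at every frequency ratio if the field is weak enough, and at every field if the kick period is short enough. The proof reduces the eighth iterate of the map to the classical Lorenz equations. For radiation of arbitrary strength, we show that a suitable periodic kick profile produces a uniformly hyperbolic attractor.

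## I. Introduction

A charge in a magnetic field, acted on by a broad wave packet, behaves as a kicked oscillator. Zaslavskii *et al.* [1] showed that at resonance its phase plane carries a stochastic web, and Longcope and Sudan [2] treated the relativistic version.

Ashkenazy and Horwitz [3] added radiation reaction. In weak fields their simulations resembled the non-radiative ones. At about $5\times10^{11}$ T they found a chaotic attractor, interrupted in parameter space by lines of stability. They argued that the chaos is robust in the sense of Ref. [4], that is, free of periodic windows on an open set of parameters. Strange attractors of radiating electrons have since been seen numerically in standing waves [5].

To our knowledge, robust chaos has not been proved for this model, and the usual rigorous methods for kicked systems do not give it. The theory of Wang and Young [6] yields strange attractors on parameter sets of positive measure, which need not be open. A horseshoe, such as the one recently certified for a kicked oscillator [7], need not attract anything.

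Two mechanisms do exclude windows. The first is the pseudohyperbolicity of Turaev and Shilnikov [8], of which discrete Lorenz attractors are the main example. These can be born from orbits with multipliers $(-1,-1,1)$ [9,10], and their existence has been proved for three-dimensional Hénon-like maps [11]. The second is uniform hyperbolicity, which has been found in specially designed oscillators [12].

In the present study we show that both mechanisms operate in the radiative kicked oscillator. Theorem 1 (Sec. V) treats the sinusoidal kick. Its main ingredient is a periodic orbit near which radiation produces the coefficients of the classical Lorenz system, so that Tucker's theorem [13] applies. Theorem 2 (Sec. VII) treats general kick profiles, and includes the strong fields of Ref. [3].

## II. Model

Let $\Omega$ be the cyclotron frequency, $T$ the kick period, $\gamma_0$ the radiation time of the electron, and $\tau_0=1/(\gamma_0\Omega^2)$. We use units $c=T=1$ and put
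$$\theta=\Omega T,\qquad \kappa=\gamma_0\Omega,\qquad \epsilon=T/\tau_0=\kappa\theta,\qquad \eta=\theta\sqrt\kappa .$$
Let $u=u_x+iu_y$ be the spatial four-velocity and $\gamma=\sqrt{1+|u|^2}$. Between kicks,
$$\dot x=u_x/\gamma,\qquad \dot u=(i\theta/\gamma-\epsilon\gamma)\,u. \tag{1}$$
This is the Landau–Lifshitz reduction of the Lorentz–Dirac equation, and is the equation used in Sec. III B of Ref. [3]. We make no further approximation to it. As in Ref. [3], radiation during a kick is neglected, so a kick is
$$u_x\to u_x+f(x).$$
The profile $f$ is periodic, the standard choice being $f=K\sin kx$, and $x$ is taken modulo the period. The map $F$ consists of a kick followed by the flow (1) for unit time.

We say that $F$ has a *robust chaotic attractor* if there are a compact domain $\mathcal N$, an integer $N$ and a number $\lambda>0$ such that every map $G$ sufficiently $C^1$-close to $F$ satisfies
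$$G^N(\mathcal N)\subset\operatorname{int}\mathcal N,\qquad \liminf_{n\to\infty}\frac1n\ln\|DG^n\|\ge\lambda\ \text{ at every point of }\mathcal N. \tag{2}$$
The attractor is the set $\bigcap_jF^{jN}(\mathcal N)$ together with its images; transitivity is not required. No small change of the parameters can create a stable periodic orbit in $\mathcal N$.

We shall use the standard *cone criterion*. Suppose that $F^N$ maps $\mathcal N$ into its interior. Suppose also that its derivative maps a continuous field of closed cones strictly into itself and uniformly expands their elements. The cones may consist of vectors or of bivectors (area elements). These conditions are $C^1$-open, and they imply (2) because $\|\Lambda^2DG^n\|\le\|DG^n\|^2$.

## III. The motion between the kicks

With $|u|=\sinh q$, Eq. (1) gives $\tanh(q/2)=\tanh(q_0/2)e^{-\epsilon t}$. The speed before each kick after the first is therefore less than $1/\cosh\epsilon$, however weak the field.

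The kick preserves volume in $(x,u_x,u_y)$, so Liouville's formula gives
$$\det DF=\exp\Big[-\epsilon\int_0^1(3\gamma-\gamma^{-1})\,dt\Big]\le e^{-2\epsilon}. \tag{3}$$
The sum of the Lyapunov exponents is thus negative. The argument for robustness in Ref. [3] assumed three positive exponents, so a different mechanism is needed.

## IV. Derivation of the map – weak radiation

### A. The scaled equations

Let $f=K\sin kx$ and $\phi=kx$. Define
$$p=\sqrt\kappa\,u_x,\quad y=\sqrt\kappa\,u_y,\quad \tilde K=\sqrt\kappa\,K,\quad E=\sqrt{\kappa+p^2+y^2}.$$
(The transverse position is never used, so $y$ always denotes a momentum.) The kick is $p\to p+\tilde K\sin\phi$, and Eq. (1) becomes
$$\dot\phi=kp/E,\qquad \dot p=-\eta\,(y/E+Ep),\qquad \dot y=\eta\,(p/E-Ey).$$
For $y>0$ the map is smooth in all variables and parameters, including at $\kappa=0$ and $\eta=0$.

Put
$$\mu=\sqrt{\kappa+y^2},\quad P=p/\mu,\quad a=\tilde K/\mu,\quad \Gamma(P)=\sqrt{1+P^2},\quad V(P)=P/\Gamma(P).$$
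At $\eta=0$, $y$ is conserved and $F$ is the relativistic standard map [14],
$$P_n=P_{n-1}+a\sin\phi_n,\qquad \phi_{n+1}=\phi_n+kV(P_n). \tag{4}$$
For small $\eta$, the change of $y$ in one step is
$$\Delta y=\eta\,[V(P_n)-\mu y\,\Gamma(P_n)]+O(\eta^2). \tag{5}$$
The parameter $a$ of Eq. (4) therefore drifts slowly, at a rate which depends on the orbit.

### B. Period doubling with a slow drift

Consider a smooth family of maps $R$, defined near the origin of $(v,z)\in\mathbb R^2\times\mathbb R$ and depending on small parameters $e$ and $\eta$:
$$\bar v=A(v,z)+O(\eta),\qquad \bar z=z+\eta S(v,z,e)+O(\eta^2). \tag{6}$$
We make four assumptions.

(i) $A(0,0)=0$, $S(0,0,0)=0$ and $\partial_eS(0,0,0)\ne0$. The matrix $D_vA(0,0)$ is a nontrivial Jordan block with eigenvalue $-1$.

(ii) At the fixed point of $A(\cdot,z)$ the trace is $-2-a_1z+O(z^2)$, with $a_1>0$. For small $z>0$ there is an orbit of period two at a distance of exact order $\sqrt z$ from it.

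(iii) $S(\cdot,z,0)$ equals $-\alpha_1z+o(z)$ at the fixed point, with $\alpha_1\neq0$. Its mean over the orbit of period two is $-\alpha_2z+o(z)$.

(iv) At fixed points of $R$, $\det DR=1-\eta\,[d+O(|v|+|z|+|e|+\eta)]$.

The following lemma is a version of the normal form reduction of Refs. [9–11]. It expresses the coefficients through rates that can be read off from periodic orbits.

**Lemma 1.** *Fix a real number $\nu$. For every small $\eta>0$ there are $e=O(\eta)$ and local coordinates in which $R^2=\mathrm{id}+2\eta\mathcal V+O(\eta^2)$, in $C^1$ on any fixed compact set. Here $\mathcal V$ is the vector field*
$$\begin{aligned}\dot x_1&=x_2,\\ \dot x_2&=(\nu-x_3-x_1^2)x_1-(d-\alpha_1)x_2,\\ \dot x_3&=-\alpha_1x_3+(\alpha_2-\alpha_1)x_1^2 .\end{aligned}\tag{7}$$
*The statement is locally uniform in any further smooth parameter for which (i)–(iv) hold.*

*Proof.* Move the fixed point of $A(\cdot,z)$ to $v=0$ and choose Jordan coordinates $v=(q_1,q_2)$. The terms of $A(\cdot,0)$ quadratic in $v$ are nonresonant, since $(-1)^2\neq-1$, and we remove them.

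A change $z\to z+\eta\,l(v)$, with $l$ linear, adds $l\circ A-l$ to $S$. This does not alter means over periodic orbits. Since $D_vA-I$ is invertible, such a change removes the terms of $S$ linear in $v$.

Give $q_1$ and $\eta$ weight one, give $q_2$ and $z$ weight two, and write $O_j$ for terms of weight at least $j$. Then
$$A=-\big(q_1+q_2+O_3,\ \ q_2+a_1zq_1-a_2q_1^3+O_4\big),$$
$$S|_{e=0}=-\alpha_1z+a_3q_1^2+O_3 .$$
The coefficient of $zq_1$ is the $a_1$ of (ii) because the determinant at the fixed point is one, by (iv).

On the orbit of period two, $q_2=O(q_1^3)$ and $a_1z=a_2q_1^2+o(q_1^2)$. Thus (ii) says exactly that $a_1,a_2>0$, and
$$\alpha_2=\alpha_1-a_1a_3/a_2. \tag{8}$$

Since $\alpha_1\ne0$, the implicit function theorem solves the equations $\bar v=v$ and $(\bar z-z)/\eta=0$. This gives a fixed point of $R$, smooth in $(e,\eta)$, with
$$v_*=O(\eta),\qquad z_*=e\,\partial_eS/\alpha_1+O(e^2+\eta).$$
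Move it to the origin. One multiplier is $1-\eta[\alpha_1+O(|e|+\eta)]$. Splitting it off leaves a $2\times2$ block $J$ with
$$\det(J+I)=-a_1z_*+O(e^2+\eta).$$
This quantity has nonzero derivative in $e$, so we can choose $e=O(\eta)$ to make it equal to $-\nu\eta^2$. By (iv), $\det J=1-\eta(d-\alpha_1)+O(\eta^2)$.

Take $-q_1-(Jv)_1$ as the new $q_2$. The first row of $J$ is then $(-1,-1)$, and the two determinants fix the second row. The changes made since introducing the fixed point of $R$ alter the nonlinear coefficients by $O(\eta)$ in the equation for $v$, and by $O(\eta^2)$ in that for $z$. Hence
$$\begin{aligned}
\bar q_1&=-(q_1+q_2)+O_3,\\
\bar q_2&=-\big[q_2-\eta(d-\alpha_1)q_2+\nu\eta^2q_1+a_1zq_1-a_2q_1^3+a_4\eta q_1^2\big]+O_4,\\
\bar z&=z+\eta(-\alpha_1z+a_3q_1^2)+O_4 .
\end{aligned}$$

Set $q_1=\eta x_1/\sqrt{a_2}$, $q_2=\eta^2x_2/\sqrt{a_2}$ and $z=-\eta^2x_3/a_1$. By Eq. (8),
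$$R=\Sigma\circ\big[\mathrm{id}+\eta(\mathcal V+\mathcal W)\big]+O(\eta^2),$$
where $\Sigma=\mathrm{diag}(-1,-1,1)$ and $\mathcal W=(0,\mathrm{const}\cdot x_1^2,0)$. Conjugation by $\Sigma$ preserves $\mathcal V$ and reverses $\mathcal W$, so $\mathcal W$ cancels in $R^2$. Every step depends smoothly on further parameters. ∎

The numbers $a_1,a_2,\alpha_1,\alpha_2$ are continuous functions of the derivatives of $A$ and $S$ up to order three. Among families satisfying (i) and (iv), conditions (ii) and (iii) are therefore open, and the rates vary continuously.

### C. An orbit of period four

We now construct an orbit of Eq. (4) which meets the wave in turn near a crest, on a slope, near a trough, and on a slope. Prescribing the kicks first and then fitting the phases is in the spirit of the anti-integrable limit [15].

Fix $\rho>0$ and let $h\to0$. There are five unknowns $(\lambda_1,\lambda_2,g,P,\rho_0)$, which range over a small ball around
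$$(\lambda_*,\,1,\,3/5,\,1,\,0). \tag{9}$$
The positive numbers $\lambda_*$ and $\rho$ will be chosen in Sec. IV D. Put
$$k=\lambda_1h^{-3},\qquad a_*=\lambda_2h,\qquad L=ka_*V'(P),\qquad C=\sqrt{1-g^2}.$$
Note that $L$ is of order $h^{-2}$.

For $n=0,1,2,3$, define nominal momenta $\hat P_n$ to be
$$P+a_*,\qquad P+a_*+ga_*,\qquad P+ga_*,\qquad P.$$
Extend them periodically, and let $j_n=V'(P)/V'(\hat P_n)=1+O(h)$.

Choose $\phi_0^*$ near $\pi/2$ and $\phi_2^*$ near $-\pi/2$ so that
$$L\,(j_n+j_{n-1}+L\cos\phi_n^*)=t_n,\qquad t_0=\frac{2+\rho_0}C,\quad t_2=\frac{2-\rho}C. \tag{10}$$
Let $\phi_1^*=\arcsin g$ and $\phi_3^*=-\arcsin(g+\sin\phi_0^*+\sin\phi_2^*)$. The four sines sum to zero. Therefore
$$P_{-1}^*=P,\qquad P_n^*=P_{n-1}^*+a_*\sin\phi_n^*$$
defines a periodic sequence, and $P_n^*=\hat P_n+O(a_*L^{-2})$.

These data form an orbit of Eq. (4), modulo $2\pi$, exactly when the four numbers
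$$\ell_n=\big[kV(P_n^*)+\phi_n^*-\phi_{n+1}^*\big]/2\pi$$
are integers. Before imposing this, we write the equations for deviations from the orbit, which make sense for all values of the unknowns.

Let $\phi_n=\phi_n^*+\xi_n$ and $a=a_*\exp(z/L^4)$. Then
$$\xi_{n+1}-\xi_n=k\,[V(P_n)-V(P_n^*)]. \tag{11}$$
Scale $\xi_n=X_n/L^2$ for even $n$, and $\xi_n=Y_n/L^3$ for odd $n$. Solve Eq. (11) for $P_n$ and substitute in the kick equation. This gives
$$j_n(\xi_{n+1}-\xi_n)-j_{n-1}(\xi_n-\xi_{n-1})=L\big[\exp(z/L^4)\sin(\phi_n^*+\xi_n)-\sin\phi_n^*\big]+O(L^{-4}).$$
Here and below, remainders are estimated with all derivatives on bounded sets of $X,Y,z$, uniformly in the unknowns.

Multiply by $L^2$ for odd $n$ and by $L^3$ for even $n$. Using Eq. (10), we obtain
$$\begin{aligned}X_{n+1}+X_{n-1}&=CY_n+o(1)&&(n\text{ odd}),\\ Y_{n+1}+Y_{n-1}&=t_nX_n\pm(z-X_n^2/2)+o(1)&&(n\text{ even}),\end{aligned}$$
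with the upper sign at a crest.

Let $A$ be the four-step map of $v=(X_0,Y_{-1})$. By Eq. (11), $v$ is a local coordinate on the plane $(\phi_0,P_{-1})$. Put $U_i=X_{4i}$ and $W_i=X_{4i+2}$. Eliminating $Y$, we see that $A$ converges to the map defined by
$$\begin{aligned}W_i+W_{i-1}&=\rho_0U_i+C(z-U_i^2/2),\\ U_{i+1}+U_i&=-\rho W_i-C(z-W_i^2/2).\end{aligned}\tag{12}$$
At a fixed point $(U,W)$ this map has trace
$$(\rho_0-CU)(CW-\rho)-2. \tag{13}$$

We can now close the orbit. By Taylor's formula and Eq. (13), uniformly in the unknowns,
$$\begin{aligned}
2\pi h^3\ell_3&\to\lambda_1V(P),\\
2\pi h^2(\ell_0-\ell_3)&\to\lambda_1\lambda_2V'(P),\\
2\pi h^2(\ell_2-\ell_3)&\to\lambda_1\lambda_2gV'(P),\\
2\pi h(\ell_1-\ell_0-\ell_2+\ell_3)&\to\lambda_1\lambda_2^2gV''(P),\\
\operatorname{tr}D_vA(0,0)+2&\to-\rho\rho_0 .
\end{aligned}\tag{14}$$

The five limits determine the unknowns smoothly. The ratio of the third to the second is $g$. The product of the first and fourth, divided by that of the second and third, is $VV''/V'^2=-3P^2$. Then $\lambda_1$, $\lambda_2$ and $\rho_0$ follow. So the limit map is a local diffeomorphism at the point (9).

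The four combinations of the $\ell_n$ in Eq. (14) are all integers if and only if the $\ell_n$ are. Choose integer targets for them whose scaled values tend to the limits at (9), and take zero as the fifth target. By Brouwer's theorem, for every small $h$ these targets are attained at unknowns that tend to (9).

We thus have a true orbit of period four with trace $-2$. Since Eq. (4) preserves area, both multipliers are $-1$. The limiting linear map is
$$W_i=-W_{i-1},\qquad U_{i+1}=-U_i+\rho W_{i-1},$$
so the Jordan block is nontrivial for small $h$.

### D. Analysis

Fix $\kappa\ge0$. Since $\mu y$ increases from $0$ to $\infty$ with $y$, there is a unique $y_*>0$ such that
$$\mu_*y_*=\sum_{n=0}^3V(P_n^*)\Big/\sum_{n=0}^3\Gamma(P_n^*).$$
The right side tends to $1/2$. Put $\tilde K=a_*\mu_*\exp(e/L^4)$. Then $\mu=\mu_*\exp[(e-z)/L^4]$, and $z$ can replace $y$ as a coordinate.

By Eq. (5), $R=F^4$ has the form (6), with
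$$S=\frac{L^4y}{\mu^2}\sum_{n=0}^3\big[\mu y\,\Gamma(P_n)-V(P_n)\big],\qquad S(0,0,0)=0.$$

We next find the limit of $S$. Let $\delta$ denote the deviation from the periodic orbit. Equation (11) gives $\delta\sum V=(\xi_4-\xi_0)/k$. Also $d\Gamma/dV=P+P^3$; call its values on the orbit $G_n$. Summation by parts gives
$$\delta\sum\Gamma=\frac1k\Big[G_3(\xi_4-\xi_0)-\sum_{n=0}^3(G_n-G_{n-1})\xi_n\Big]+O(L^{-4}k^{-2}).$$
Moreover,
$$G_n-G_{n-1}=a_*[4\sin\phi_n^*+o(1)],\qquad \frac{a_*L^2}k\to\frac{\lambda_*}8,\qquad \frac{d(\mu y)}{d\ln\mu}=\frac{\mu(\mu^2+y^2)}y .$$
The odd sites contribute $O(1/L)$ to $S$. Therefore
$$S=c_h(X_4-X_0)+w(e-z)-M(X_0-X_2)+o(1), \tag{15}$$
where $c_h=O(1/h)$ is a constant and
$$w=\frac{4\sqrt2\,(\mu^2+y^2)}\mu,\qquad M=\frac{\lambda_*y^2}{2\mu}.$$
From here on $\mu$ and $y$ denote their limiting values, fixed by $\mu y=1/2$.

The first term of Eq. (15) has zero mean on every periodic orbit of $A$, so it does not affect (iii). We also have $\partial_eS\to w>0$, which completes the check of (i).

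Condition (iv) follows from Eq. (3), with
$$d=\sum_{n=0}^3\Big[3\mu_*\Gamma(P_n^*)-\frac{\kappa}{\mu_*\Gamma(P_n^*)}\Big]\ \to\ d_*=\frac{4\sqrt2\,(3\mu^2-\kappa/2)}\mu .$$

By the remark after Lemma 1, it suffices to check (ii) and (iii) in the limit (12), with $\rho_0=0$ and $C=4/5$.

*The fixed point.* To first order in $z$, $W=Cz/2$ and $U=-C(2+\rho)z/4$. Equation (13) gives $a_1=C^2\rho(2+\rho)/4>0$. Equation (15) gives
$$\alpha_1=w-MC(1+\rho/4).$$

*The orbit of period two.* Take $U_i=(-1)^iU$ and $W_i=W$. The second of Eqs. (12) gives $W=-Cz/\rho+O(z^2)$. The first then gives $U^2=2(1+2/\rho)z+O(z^2)$. Thus (ii) holds, and
$$\alpha_2=w+MC/\rho .$$

It remains to choose $\rho$ and $\lambda_*$. For every $\kappa\ge0$,
$$\frac8{41}<\frac25\le\frac w{d_*}=\frac{\kappa+2y^2}{\frac52\kappa+3y^2}\le\frac23<\frac{60}{41}.$$
We may therefore define $\rho>0$, and then $\lambda_*>0$, by
$$\rho\Big(1+\frac\rho4\Big)=\frac{w-8d_*/41}{60d_*/41-w},\qquad MC=\rho\Big(\frac{60d_*}{41}-w\Big).$$
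With this choice $F^4$ satisfies (i)–(iv) for all small $h$, and
$$(\alpha_1,\ \alpha_2,\ d-\alpha_1)\ \to\ d_0\,(8/3,\ 20,\ 11),\qquad d_0=3d_*/41. \tag{16}$$

## V. Results – weak radiation

**Theorem 1.** *For every $\kappa_1>0$ there are $\eta_0,c_0>0$ with the following property. Let the magnetic field and the kick period satisfy*
$$0<\gamma_0\Omega\le\kappa_1,\qquad 0<\eta=\Omega T\sqrt{\gamma_0\Omega}\le\eta_0 .$$
*Then, for a nonempty open set of $(K,k)$, the map with $f=K\sin kx$ has a robust chaotic attractor. At every point of its basin*
$$\liminf_{n\to\infty}\frac1n\ln\|\Lambda^2DF^n\|\ge c_0\eta, \tag{17}$$
*and its topological entropy is at least $c_0\eta$.*

*Proof.* In the Lorenz equations
$$\dot X=\sigma(Y-X),\qquad \dot Y=rX-Y-XZ,\qquad \dot Z=XY-bZ,$$
put $x_1=X/\sqrt2$, $x_2=\dot x_1$ and $x_3=\sigma Z-X^2/2$. This known substitution (see [11]) gives Eq. (7) with
$$\alpha_1=b,\qquad \alpha_2=2\sigma,\qquad d-\alpha_1=\sigma+1,\qquad \nu=\sigma(r-1).$$
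Take the limiting values (16) and $\nu=270d_0^2$. After a scaling of time and coordinates, Eq. (7) is then the classical system with $\sigma=10$, $b=8/3$, $r=28$.

We use the following fact, which follows from Tucker's theorem [13] and Ref. [16]; see Sec. 2 of Ref. [17]. The classical Lorenz flow $\varphi_t$ has a compact attractor with a continuous invariant splitting $E^s\oplus E^{cu}$, of dimensions one and two. Uniformly on the attractor, $\|D\varphi_t|_{E^s}\|\,\|(D\varphi_t|_{E^{cu}})^{-1}\|$ decays exponentially, and $|\det D\varphi_t|_{E^{cu}}|$ grows exponentially.

It follows that in
$$\Lambda^2\mathbb R^3=\Lambda^2E^{cu}\oplus(E^s\wedge E^{cu})$$
the first summand is expanded and dominates the second. Consider the cone of bivectors whose second component is no longer than the first. For large $t_*$, the derivative of $\varphi_{t_*}$ maps this cone strictly into itself and expands its elements by a factor greater than two.

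Extend the cone field continuously off the attractor. The same properties hold on a small compact neighborhood $\mathcal N$, which we choose so that $\varphi_{t_*}(\mathcal N)\subset\operatorname{int}\mathcal N$. They then hold for every map $C^1$-close to $\varphi_{t_*}$ on $\mathcal N$. This is the persistence argument of Ref. [8].

Now fix $\kappa_*\in[0,\kappa_1]$ and carry out Sec. IV for this value. Fix $h$ so small that the time-$t_*$ map of Eq. (7) has the properties just described. The orbit of Eq. (4) does not involve $\kappa$, while $y_*$, $\alpha_1$, $\alpha_2$ and $d$ depend smoothly on it. The same $h$ therefore works for all $\kappa\geq0$ near $\kappa_*$.

Choose $e$, and hence $K$, by Lemma 1. Then $F^8=\mathrm{id}+2\eta\mathcal V+O(\eta^2)$. Put $N=8\lfloor t_*/2\eta\rfloor$. Euler's method converges for Eq. (7) and its variational equation, so $F^N$ tends in $C^1(\mathcal N)$ to the time-$t_*$ map as $\eta\to0$. The convergence is uniform for $\kappa$ near $\kappa_*$.

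The cone criterion now gives (2). It also gives (17), since $(\ln2)/N\ge\eta\ln2/(4t_*)$. These conclusions persist for nearby $(K,k)$. Finitely many neighborhoods cover $[0,\kappa_1]$, which yields $\eta_0$ and $c_0$.

Finally, a small disc tangent to the cone at least doubles its area under each application of $F^N$. For $C^\infty$ maps, Yomdin's theorem [18] bounds the exponential growth rate of such areas by the topological entropy. This proves the last assertion. ∎

The theorem applies at any fixed $\Omega T$, including the fourfold resonance $\Omega T=\pi/2$, for all sufficiently weak fields. It also applies at any fixed field for all sufficiently short periods. By Eqs. (3) and (17), the two largest Lyapunov exponents have a positive sum, while the sum of all three is negative. Every ergodic measure on the attractor thus has Kaplan–Yorke dimension strictly between two and three.

In a weak field the attractor has $v_x\approx v_y\approx c/\sqrt2$ and $\gamma\approx\kappa^{-1/2}$. The particle is carried across the magnetic field by the wave packet, as in a surfatron [19], and radiation balances its gain of energy. There $\gamma_0\Omega\gamma\approx\sqrt\kappa\ll1$, so the attractor lies within the range of validity of Eq. (1).

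## VI. Derivation of the map – strong radiation

### A. The low-velocity map

We now allow any $\epsilon>0$ and use the freedom in the profile $f$, which the model of Ref. [3] leaves arbitrary. Assume
$$\sin\theta\ne0,\qquad h_\pm:=\int_0^1e^{\mp\epsilon t}\cos\theta t\,dt\ne0. \tag{18}$$
This excludes only a closed set of measure zero in the $(\epsilon,\theta)$ plane. It holds for every field when $0<\Omega T\le\pi/2$.

At low velocity Eq. (1) becomes $\dot u=-\zeta u$, $\dot x=u_x$, with $\zeta=\epsilon-i\theta$. Since $h_-\neq0$, a state just before a kick has coordinates
$$s=(x_n,x_{n-1},\psi_n),\qquad \psi_n=u_y-x_n\operatorname{Im}(e^{-\zeta})/h_+ .$$
Eliminating $u_x$, we obtain
$$x_{n+1}=h_+f(x_n)+b_0x_n-\beta x_{n-1}+b_1\psi_n,\qquad \psi_{n+1}=\omega\psi_n+mx_n . \tag{19}$$
With $\chi=(1-e^{-\zeta})/\zeta$, the coefficient $\omega$ is
$$\omega=\operatorname{Re}(e^{-\zeta}\bar\chi)/h_+=1-\epsilon|\chi|^2/h_+\ne1 .$$

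For $f=0$ the eigenvalues of Eq. (19) are $1$ and $e^{-\epsilon\pm i\theta}$, so the real number $\omega$ is not among them. Hence $b_1m\ne0$, and we rescale $\psi$ to make $b_1=1$. The determinant is $D=\beta\omega=e^{-2\epsilon}$.

One step is therefore $s\mapsto N_gQs$, where $g(x)=h_+f(x)+b_0x$ and
$$N_g(s)=(s_1+g(s_2),\,s_2,\,s_3),\qquad Q=\begin{pmatrix}0&-\beta&1\\1&0&0\\m&0&\omega\end{pmatrix}.$$

### B. Composition of kicks

Let $\hat Q=D^{-1/3}Q$. A *word of length $n$* is a map $N_{g_n}\hat Q\cdots N_{g_1}\hat Q$ with arbitrary polynomials $g_i$. A scalar can be moved through $N_g$ by rescaling $g$. So $D^{n/3}$ times a word of length $n$ is a composition of $n$ steps, each with its own profile.

Building prescribed dynamics from such compositions follows an idea of Turaev [20]. The difficulty here is that $Q$ and the contraction per step are fixed. The first part of the next proof is a case of pole assignment by periodic feedback [21].

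**Lemma 2.** *The words form a group containing $SL(3,\mathbb R)$. Every $N_g$, including the identity, is a word of length nine.*

*Proof.* Take three linear profiles, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of their slopes. For the product $H$ of the three steps, multiplication gives
$$\operatorname{tr}H=\sigma_3+(m-\beta)\sigma_1+\mathrm{const},$$
$$\beta^3\operatorname{tr}H^{-1}=\sigma_3-\frac m\omega\sigma_2+\Big(\frac{m^2-\beta m}{\omega^2}-\beta\Big)\sigma_1+\mathrm{const}.$$
Both traces vanish exactly when the slopes are the roots of
$$C_0(x)-\sigma_1(x+\omega)\Big(x+\frac{\beta-m}\omega\Big),$$
where $C_0$ is a fixed real monic cubic and $\sigma_1$ is free.

If $C_0(-\omega)\ge0$, choose $\sigma_1$ to make this cubic negative somewhere to the right of $-\omega$. Otherwise make it positive somewhere to the left. In either case it has three real roots. By the Cayley–Hamilton theorem, $H^3=D^3I$, so the identity is a word of length nine.

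Changing the last profile in this word gives any $N_g$. Writing the word as $N_{g_3}\hat Q H'=I$ shows that $\hat Q^{-1}=H'N_{g_3}$ is a word. Hence the words form a group.

Let $E_{ij}$ be the matrix units. The group contains the one-parameter groups generated by $E_{12}$, by $Q^{-1}E_{12}Q=-E_{21}/\beta$, and by
$$\beta\,QE_{12}Q^{-1}=(0,1,m)^{\mathsf T}(-1,\,-m/\omega,\,1/\omega).$$
The Lie algebra they generate contains $E_{11}-E_{22}$. It therefore contains the components of the last matrix in the eigenspaces of $\operatorname{ad}(E_{11}-E_{22})$.

The component with eigenvalue $+1$ is $-m^2E_{32}/\omega$. This gives $E_{32}$, and then $E_{31}=[E_{32},E_{21}]$. The component with eigenvalue $-1$ now gives $E_{23}$, and then $E_{13}=[E_{12},E_{23}]$. So the Lie algebra is $\mathfrak{sl}(3,\mathbb R)$, and the one-parameter groups generate $SL(3,\mathbb R)$. ∎

## VII. Results – strong radiation

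**Theorem 2.** *For every field and kick period satisfying (18), there is a trigonometric polynomial $f$, of arbitrarily small amplitude, for which $F$ has a robust chaotic attractor that is uniformly hyperbolic, with one unstable direction.*

*Proof.* We first describe a target map. Write $(s_1,s_2)=r(\sin\vartheta,\cos\vartheta)$, and let $\mathcal N$ be the solid torus $|r-1|\le1/2$, $|s_3|\le1$. For a small fixed $a>0$, let
$$B(s_1,s_2)=(2s_2^2-1+as_1,\ 2s_1s_2),\qquad \Phi(s)=\big(B(\sin\vartheta,\cos\vartheta),\,0\big).$$
The map $\Phi$ depends only on $\vartheta$. It has $\bar\vartheta=\pi/2-2\vartheta+O(a)$ and $\bar r=1+O(a)$, with errors in $C^1$.

Any diffeomorphism $C^1$-close to $\Phi$ maps $\mathcal N$ into its interior. It preserves and expands the cone $|(\delta r,\delta s_3)|\le|\delta\vartheta|$, and its inverse preserves and expands the complementary cone. Its attractor is therefore uniformly hyperbolic, as for the Smale–Williams solenoid. It suffices to approximate $\Phi$ by an iterate of $F$.

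*Factoring the target.* Let $\varrho$ be a planar diffeomorphism, $C^1$-close to the identity, which preserves $\vartheta$ and contracts $r-1$ linearly on the annulus. Then $(B\varrho^{\,i},0)\to\Phi$ in $C^1(\mathcal N)$ as $i\to\infty$.

Both $B$ and $\varrho$ are compositions of two maps of the form $(s_1,s_2)\mapsto(s_2,p(s_1,s_2))$. Indeed, in each case $s_2$ and the first component of the image are global coordinates, so the second component is a function of them. Approximating in $C^1$ on compact sets, we may take all the functions $p$ to be polynomials $p_1,\dots,p_j$.

Put
$$G_p(s)=(s_2,\ s_3+p(s_1,s_2),\ s_1),\qquad \Pi_\delta=\mathrm{diag}(1,1,\delta),$$
$$H_\delta=\Pi_\delta G_{p_j}\Pi_\delta\cdots G_{p_1}\Pi_\delta .$$
At $\delta=0$ this is the planar composition just constructed. Hence $H_\delta$ is close to $\Phi$ for all small $\delta$. Its Jacobian is $\delta^{j+1}$.

*Matching the contraction.* Every polynomial is a sum of polynomials in single linear forms. So $G_p$ is a cyclic permutation composed with $SL(3,\mathbb R)$-conjugates of maps $N_g$. By Lemma 2 it is a word.

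The matrix $\delta^{-1/3}\Pi_\delta$ is a product of elementary matrices in fixed positions, and each of these is a fixed conjugate of a linear $N_g$. Therefore $\delta^{-(j+1)/3}H_\delta$ is a word whose length $n_0$ does not depend on $\delta$.

By inserting identity words we can raise the length to $n=n_0+9i$ for any $i$. Take $i$ large and define $\delta$ by $\delta^{j+1}=D^n$. Then $H_\delta$ is a composition of $n$ steps, with profiles $g_1,\dots,g_n$, and it is close to $\Phi$.

*Using a single profile.* Choose an $n$-periodic sequence $\psi_i^*$ and put $x_i^*=(\psi_{i+1}^*-\omega\psi_i^*)/m$. For a generic choice the $n$ positions are distinct. After scaling, they are as far apart as we wish. The first of Eqs. (19) determines kick values $f_i^*$ that make this sequence a periodic orbit.

On disjoint intervals, long enough to contain the first coordinates of the successive images of $\mathcal N$, set
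$$f(x_i^*+\xi)=f_i^*+[g_i(\xi)-b_0\xi]/h_+ .$$
Deviations from the periodic sequence then evolve by $H_\delta$ in $n$ kicks. Extend $f$ to a smooth periodic function, and approximate it in $C^1$ by a trigonometric polynomial.

Finally, replace $f(x)$ by $\varsigma f(x/\varsigma)$. In the variables $(x,u)/\varsigma$, the relativistic map tends to Eq. (19) in $C^1$ on compact sets as $\varsigma\to0$. For small $\varsigma$, $F^n$ is therefore close to $\Phi$. ∎

By the Sinai–Ruelle–Bowen theorem [22], this attractor carries finitely many SRB measures, and one of them describes the time averages of Lebesgue almost every orbit in its basin.

## VIII. Summary

We have proved that the radiative kicked oscillator has robust chaotic attractors, as Ref. [3] suggested on numerical grounds. Their robustness comes from uniform expansion of areas or of lengths.

With sinusoidal kicks, a Lorenz attractor exists for suitable amplitude and wave number whenever $\Omega T\sqrt{\gamma_0\Omega}$ is small enough. This includes arbitrarily weak fields at every resonance. With a suitable profile, a uniformly hyperbolic attractor exists for almost every field and period, and for every field at the fourfold resonance.

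Theorem 1 relies on Tucker's computer-assisted theorem, and we have not estimated $\eta_0$. The parameter regions and trapping regions constructed here are small, and other attractors may coexist with them. We make no claim about the particular attractors plotted in Ref. [3]. Whether a purely sinusoidal kick gives robust chaos when $T$ is comparable to $\tau_0$ remains open.
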